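\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
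\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[Kac--Moody actions for Enriques and $K3$ surfaces]
{Actions of symmetrizable Kac--Moody algebras on the homology of moduli spaces
on Enriques and $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any set of rigid stable objects of the same phase on an Enriques or a $K3$
surface we attach a symmetrizable Kac--Moody algebra, and we let it act on the
homology groups of moduli spaces. This removes four hypotheses from a theorem of
Yoshioka: invariance of the rigid objects under the canonical bundle, minimality
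of the degree, finite or affine type of the lattice, and smoothness. On an
Enriques surface an exceptional object and its canonical twist together give a
long root, so that non-simply-laced algebras occur. For a non-primitive Mukai
vector, the weight space is a subspace of the homology of the stack of
semistable objects.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex smooth projective surface whose canonical class is
numerically trivial. Fix an ample divisor $H$ and a class $G\in K(X)$ of positive
rank, and put $\deg_G(E)=(c_1(G^\vee\otimes E),H)$. We call an object $E$
\emph{rigid} if $\Ext^1(E,E)=0$. A rigid vector bundle can exist only if
$H^1(X,\cO_X)=0$, so we assume that $X$ is an Enriques or a $K3$ surface.

Using the Brill--Noether theory of Markman \cite{Ma} and Yoshioka \cite{Y1},
Nakajima \cite{N2} showed that modifications along one rigid bundle on a $K3$
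surface generate an action of $\mathfrak{sl}_2$. Yoshioka \cite{Y} extended this
to a finite set $S$ of rigid $\mu$-stable bundles with $\deg_G=0$. His main
theorem gives an action of the Lie algebra of $S$ on $\bigoplus_vH_*(M_H(v))$
under the following hypotheses.
\begin{enumerate}
\item[(a)] $E\otimes K_X\cong E$ for all $E\in S$.
\item[(b)] $\deg_G(v)$ is the smallest positive value of $\deg_G$.
\item[(c)] The lattice of $S$ is negative definite, or it is of affine type and
its null root is not orthogonal to $v$.
\item[(d)] The trace map on $\Ext^2$ is bijective at each point of $M_H(v)$, so
that $M_H(v)$ is smooth.
\end{enumerate}
For $K3$ surfaces there has been further progress. Addington and Takahashi
\cite{AT} categorified Nakajima's action. DeHority \cite{De} obtained actions of
type $ADE$ on Bridgeland moduli spaces which have suitable local quiver models,
and actions of affinized Lorentzian algebras for sheaves of rank one. On general
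surfaces, Diaconescu, Porta and Sala \cite{DPS} constructed left and right actions
of cohomological Hall algebras from torsion pairs; see also \cite{DPSSV}. The
Kac--Moody actions just mentioned all come from spherical objects, and their
Cartan matrices are symmetric. A generic Enriques surface has no spherical object
\cite{MMS}. There (a) never holds, although every line bundle is rigid.

In this paper we remove (a), (b), (c) and (d) (Theorem \ref{thm:main}). We allow
any set $S$, finite or not, of rigid objects which are stable of phase $0$ for a
Bridgeland stability condition. The simple roots are the \emph{orbits} of
$\otimes K_X$. If $E_i$ belongs to the $i$-th orbit and $A_i$ is the direct sum of
the members of this orbit, then the Cartan matrix is
\[
a_{ij}=\chi(E_i,A_j).
\]
It is symmetrizable, and in general it is not symmetric. The Kac--Moody algebra of
this matrix acts integrably on $\bigoplus_v\bH(v)$, where $v$ runs over all Mukai
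vectors of positive degree. For every primitive $v$, the space $\bH(v)$ is the
homology of the moduli space of stable objects, which may be singular. Under
(a)--(d) our operators are those of \cite{Y}, up to signs.

There are two main points. The first concerns a rigid $E$ with
$E\not\cong E\otimes K_X$. Modifications along $E$ alone do not give
$\mathfrak{sl}_2$. We show that simultaneous modifications along $E$ and
$E\otimes K_X$ do. The same pair occurs in the $(-1)$-reflection (see \cite{NY}),
and our operator is analogous to the divided square at $q=\sqrt{-1}$ in Lusztig's
quantum Frobenius map \cite{Lu}. We compute the commutator by Nakajima's method
\cite{N1,N2}, but on a universal space of linear maps rather than on the moduli
space. This also disposes of (c) and (d). The description of Hecke
correspondences by projectivizations of complexes is taken from \cite{Ji,Zh}.

The second point concerns (b). Without it a modification destroys stability, so,
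as in \cite{DPS}, we let the operators act on the homology of a larger stack.
Inside this homology we define $\bH(v)$ by a degree bound on torus localizations.
We prove that the operators preserve the bound, and that a class which satisfies
it on the semistable locus has exactly one extension which satisfies it
everywhere. The bound is modelled on nonabelian stable envelopes \cite{Ok} and on
window categories \cite{HLS}. For quivers, Jindal and Negu\c{t} \cite{JN} describe
BPS Lie algebras by bounds of a similar kind.

If $v$ is not primitive, we only describe $\bH(v)$ as a subspace of the homology
of the stack of semistable objects. We do not compute it, nor do we compare it
with intersection or BPS cohomology.

Section \ref{sect:moduli} introduces the correspondences and the spaces $\bH(v)$.
The main theorem is proved in section \ref{sect:action}, and section
\ref{sect:ex} contains examples on Enriques surfaces. The localization map is
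constructed in the appendix.

\section{Moduli of complexes of positive degree}\label{sect:moduli}

{\it Notation.}
Let $\Lambda=v(K(X))$ be the lattice of Mukai vectors, with the symmetric pairing
$\langle\ ,\ \rangle=-\chi(\ ,\ )$. We set $\tau:=\otimes K_X$. Then
$\tau^2\cong\mathrm{id}$, $\tau$ acts trivially on $\Lambda$, and $\tau[2]$ is the
Serre functor. Cones and fibres of morphisms are taken in the dg enhancement of
the derived category.

We write $H_*$ for Borel--Moore homology with complex coefficients; see \cite{Kh}
for its functorial properties on Artin stacks. For a stack locally of finite
type, $H_m$ means the inverse limit over the open substacks of finite type. Let
$R$ be a perfect complex of Tor-amplitude $[0,1]$ on a stack $\X$. We denote by
$p:\PP(R)\to\X$ the stack of lines in the fibrewise $H^0$ of $R$. It is proper
over $\X$, and there is a Gysin map $p^!$ which raises degrees by $2(\rk R-1)$. If
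$R=[V\to W]$, then $p^!$ is the pull-back to the bundle $\PP(V)$ of lines in $V$,
followed by the localized top Chern class of $W(1)$. Gysin maps commute with each
other, with smooth pull-back and with proper push-forward.

\subsection{Basic properties}

Let $\sigma=(Z_\sigma,\cP)$ be a stability condition in the distinguished
component $\Stab^\dagger(X)$ \cite{Br,MMS} such that
$Z_\sigma(\Lambda)\subset\Q+\Q\sqrt{-1}$. We set
\[
\deg v:=\operatorname{Im}Z_\sigma(v),\qquad \cC:=\cP((0,1)).
\]
We use the following known facts, in which $\deg v>0$. For the first two see
\cite{To,MMS,Nu} and \cite[sect.~3]{NY}. The third is the Harder--Narasimhan
stratification \cite[sect.~6]{HL}.
\begin{enumerate}
\item[(S1)] $\tau$ preserves each $\cP(\phi)$.
\item[(S2)] The objects of $\cC$ with Mukai vector $v$ form an open substack
$\M(v)$ of the stack of complexes. It is an Artin stack locally of finite type
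with affine diagonal. The semistable locus $\M^{ss}(v)$ is open and of finite
type. If it consists of stable objects, it is a $\Gm$-gerbe over the proper moduli
space $M_\sigma(v)$.
\item[(S3)] $\M(v)$ is a union of open substacks
$\M^{ss}(v)=\U_0\subset\U_1\subset\cdots$ of finite type such that
$\U_n\setminus\U_{n-1}$ is the locus of one Harder--Narasimhan type
$(u_1,\dots,u_s)$. The stack $\cS$ of filtrations with semistable factors of
classes $u_1,\dots,u_s$ maps to $\U_n$ by a closed immersion with this image.
\end{enumerate}

\begin{rem}\label{rem:generic}
A small rational change of $\operatorname{Re}Z_\sigma$ does not change the heart
\cite{Ba}, hence it does not change $\cC$ or $\M(v)$. For a general change of this
kind, the stable factors of a semistable object of class $v$ have classes
proportional to $v$. So if $v$ is primitive, we can arrange that $\M^{ss}(v)$
consists of stable objects. We then write $M(v)$ for the moduli space.
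\end{rem}

\subsection{Coherent systems along an orbit}

Let $S$ be a set of isomorphism classes of rigid $\sigma$-stable objects of phase
$0$. By (S1) we may enlarge $S$ so that $\tau S=S$. For $E,E'\in S$, stability and
Serre duality give
\begin{equation}\label{eq:ext}
\dim\Hom(E,E')=\delta_{E,E'},\qquad\dim\Ext^2(E,E')=\delta_{\tau E,E'},
\end{equation}
and $\Ext^k(E,E')=0$ for $k\ne0,1,2$. Let $I$ be the set of $\tau$-orbits in $S$.
For $i\in I$ we choose $E_i\in i$ and set
\[
d_i:=\#i\in\{1,2\},\quad A_i:=\bigoplus_{E\in i}E,\quad\alpha_i:=v(A_i),\quad
a_{ij}:=\chi(E_i,A_j).
\]
Since $\Ext^1(E,\tau E)$ is dual to $\Ext^1(E,E)$, we have $\Ext^1(A_i,A_i)=0$.
Hence $a_{ii}=2$, $a_{ij}\le0$ for $i\ne j$, and $d_ia_{ij}=\chi(A_i,A_j)$ is
symmetric. Thus $(a_{ij})$ is a symmetrizable generalized Cartan matrix.

\begin{lem}\label{lem:hecke}
\begin{enumerate}
\item For $E\in S$ and $\E\in\cC$, the complexes $R_E(\E):=\RHom(E,\E)$ and
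$R'_E(\E):=\RHom(\E,E[1])$ have cohomology only in degrees $0$ and $1$.
\item Let $A$ be a finite direct sum of distinct members of $S$, and let
$A\overset{x}{\to}\E\to\F\overset{y}{\to}A[1]$ be an exact triangle. Then the
following are equivalent:
\begin{enumerate}
\item[(i)] $\E,\F\in\cC$;
\item[(ii)] $\E\in\cC$ and every component $x_E:E\to\E$ is non-zero;
\item[(iii)] $\F\in\cC$ and every component $y_E:\F\to E[1]$ is non-zero.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Comparing phases, we see that neither complex in (1) has cohomology in negative
degrees. Serre duality gives $R'_E\cong R_{\tau E}^\vee[-1]$, and (1) follows.

If $x_E=0$, then $E[1]$ is a direct summand of $\F$. So (i) implies (ii). Assume
(ii). The members of $S$ are distinct simple objects of the heart $\cP([0,1))$, so
$x$ is injective in this heart. Its cokernel $\F$ is a quotient of $\E$, hence has
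no non-zero map to $\cP(0)$. Thus $\F\in\cC$. The equivalence of (i) and (iii) is
proved dually, in the heart $\cP((0,1])$.
\end{proof}

For a family of lines $L=(L_E)_{E\in i}$ we set
$A_L:=\bigoplus_{E\in i}L_E\otimes E$. Let $\fP_i(v)$ be the stack of exact
triangles
\[
A_L\to\E\to\F\to A_L[1],\qquad\E\in\M(v),\quad\F\in\M(v-\alpha_i).
\]
Let $\pi$ and $\varpi$ be its projections to $\M(v)$ and $\M(v-\alpha_i)$. By Lemma
\ref{lem:hecke},
\begin{equation}\label{eq:P}
\fP_i(v)=\prod_{E\in i}\PP(R_E(\E))=\prod_{E\in i}\PP(R'_E(\F)).
\end{equation}
Here the first product is taken over $\M(v)$ and the second over
$\M(v-\alpha_i)$. So $\pi$ and $\varpi$ are proper, and they have Gysin maps
$\pi^!$ and $\varpi^!$.

\subsection{Small classes}

Let $T$ be a torus with character group $\hat T$ and Lie algebra $\mathfrak t$.
For a stack $\X$ we set $\X^T:=\operatorname{Map}(BT,\X)$. A
\emph{$\hat T$-grading} of $v$ is a family $\bv=(v_\gamma)_{\gamma\in\hat T}$ with
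finite support and with sum $v$, whose non-zero terms have positive degree. As
$\M(v)^T$ is the stack of $\hat T$-graded objects, we have
\[
\M(v)^T=\coprod_{\bv}\M(\bv),\qquad\M(\bv):=\prod_{v_\gamma\ne0}\M(v_\gamma).
\]
We define $\M^{ss}(\bv)$ in the same way. For an open substack $\U\subset\M(v)$,
let $\U(\bv)\subset\M(\bv)$ be its inverse image under the direct sum map. The
\emph{normalized degree} of $y\in H_m(\U(\bv))$ is
\[
|y|:=m-d(\bv),\qquad d(\bv):=\sum_\gamma\langle v_\gamma^2\rangle .
\]
In particular $|x|=m-\langle v^2\rangle$ for $x\in H_m(\U)$.

Let $\C[\mathfrak t]'$ be the graded ring obtained from $\C[\mathfrak t]$ by
inverting the non-zero characters. For a $T$-equivariant perfect complex $N$ on
$\X^T$, let $e(N)$ be the equivariant Euler class of the part of $N$ of non-zero
weight. If $T=\Gm$, $\C[\mathfrak t]=\C[z]$, and this part has rank $r$, then
\begin{equation}\label{eq:euler}
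e(N)^{-1}=cz^{-r}(1+c_1z^{-1}+c_2z^{-2}+\cdots),\qquad c\in\Q^\times,\quad
c_j\in H^{2j}.
\end{equation}

We call a stack \emph{admissible} if it has a separated schematic morphism of
finite type to a finite product of stacks $\M(v)$. The next statement is a form of
the localization theorem (compare \cite{AKLPR}). It is proved in the appendix.

\begin{prop}\label{prop:loc}
For an admissible stack $\X$ and $x\in H_m(\X)$, there are classes
\[
\loc_T(x)|_{\mathcal F}\in\prod_{j\in\Z}H_{m+2j}(\mathcal F)\otimes
\C[\mathfrak t]'_j ,
\]
linear in $x$ and defined compatibly on the open substacks
$\mathcal F\subset\X^T$ of finite type, with the following properties. We write
$\loc$ for $\loc_{\Gm}$.
\begin{enumerate}
\item[(L1)] If $h$ is smooth, or is one of $\pi,\varpi$, then
$\loc_T(h^!x)=e(T_h)^{-1}\cap(h^T)^!\loc_T(x)$, where $T_h$ is the virtual relative
tangent complex.
\item[(L2)] If $h$ is proper and schematic, then $\loc_T(h_*x)=h^T_*\loc_T(x)$.
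\item[(L3)] If $T'\to T$ is surjective, then $\loc_{T'}(x)|_{\X^T}$ is the pull-back
of $\loc_T(x)$ by $\mathfrak t'\to\mathfrak t$.
\item[(L4)] Let $\X\subset\M(v)$ be open, and let $\nu,\lambda$ be linearly
independent cocharacters of a torus $T$ of rank $2$. Let $\bw$ be a
$\hat T$-grading, let $\bw^\nu$ be the $\Z$-grading induced by $\nu$, and write
$\loc(x)|_{\X(\bw^\nu)}=\sum_jy_jw^j$. Then the expansion of
$\loc_T(x)|_{\X(\bw)}$ at $w\nu+z\lambda\in\mathfrak t$ in powers of $z/w$ is
\[
\sum_j\loc(y_j)|_{\X(\bw)}\,w^j,
\]
where $\X(\bw)\subset\X(\bw^\nu)^{\Gm}$ by means of $\lambda$.
\item[(L5)] Let $\X\subset\M(\bv)$ be open, and let $a:\X\times B\Gm\to\X$ be given
by scaling each summand with some weight. On the corresponding copy of $\X$ in
$\X^{\Gm}$ we have $\loc(x)=a^*x$. This is a polynomial in $z$ with constant term
$x$.
\end{enumerate}
\end{prop}

\begin{defn}\label{defn:small}
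Let $\U\subset\M(v)$ be open. A homogeneous class $x\in H_*(\U)$ is \emph{small} if,
for each $\Z$-grading $\bv$ of $v$, every non-zero coefficient $y$ of the series
$\loc(x)|_{\U(\bv)}$ satisfies
\[
|y|\le|x|,\quad\text{and}\quad|y|<|x|\ \text{ if $\bv$ has at least two non-zero
terms.}
\]
Let $\bH(\U)$ be the span of the small classes. We set $\bH(v):=\bH(\M(v))$.
\end{defn}

Note that $\bH(v)$ depends on $\sigma$ only through $\cC$.

\subsection{Restriction to the semistable locus}

\begin{prop}\label{prop:res}
The restriction $\bH(v)\to\bH(\M^{ss}(v))$ is bijective. If $\M^{ss}(v)$ is a
$\Gm$-gerbe over an algebraic space $M$, then pull-back identifies $H_*(M)$ with
$\bH(\M^{ss}(v))$. In particular
\[
\bH(v)\cong H_*(M(v))\quad\text{for every primitive $v$.}
\]
\end{prop}

We add the strata of (S3) one at a time. Fix $n\ge1$ and set $\U:=\U_n$ and
$\U':=\U_{n-1}$. Let $\cS\subset\U$ be the closed stratum. We regard its type
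$\bu=(u_1,\dots,u_s)$, $s\ge2$, as a $\Z$-grading of $v$. A \emph{refinement} of
$\bu$ is a $\Z^2$-grading $\bw=(w_{b,\gamma})$ such that
$\sum_\gamma w_{b,\gamma}=u_b$ and every non-zero $w_{b,\gamma}$ has the phase of
$u_b$. Then $\M^{ss}(\bw)$ is open in $\U(\bw)$. By the support property, only
finitely many collections $\{w_{b,\gamma}\}$ have $\M^{ss}(\bw)\ne\emptyset$, if we
disregard the labels $\gamma$.

Let $\bv$ be a $\Z$-grading of $v$. The inverse image of $\cS$ in $\U(\bv)$ is the
stack of graded filtrations. It is the disjoint union of stacks $\cS(\bw)$, where
$\bw$ runs over the refinements with $\sum_bw_{b,\gamma}=v_\gamma$. Let
$\iota:\cS(\bw)\to\U(\bv)$ be the inclusion, and let $q:\cS(\bw)\to\M^{ss}(\bw)$ be
the map which takes the factors. If $F,F'\in\cC$ are semistable and $F$ has the
larger phase, then $\Ext^2(F',F)=\Hom(F,\tau F')^\vee=0$ by (S1). Hence $q$ is an
iterated vector bundle stack of relative dimension
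\[
\sum_\gamma\sum_{b<b'}\langle w_{b,\gamma},w_{b',\gamma}\rangle
=\tfrac12\,(d(\bv)-d(\bw)).
\]
So $q^*$ is bijective on homology, and $\iota_*q^*$ preserves the normalized degree.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item The map $\iota_*:\bigoplus_{\bw}H_*(\cS(\bw))\to H_*(\U(\bv))$ is injective.
\item Let $y\ne0$ be a homogeneous class on $\U(\bv)$ which vanishes on $\U'(\bv)$.
Then for some refinement $\bw$, the series $\loc(y)|_{\M^{ss}(\bw)}$ has a non-zero
coefficient of normalized degree at least $|y|$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a homogeneous class $y=\sum_{\bw}\iota_*q^*y_{\bw}$. Over
$\M^{ss}(\bw)\subset\U(\bv)^{\Gm}$, the fixed locus of the stratum consists of the
split filtrations in $\cS(\bw)$. Both $\iota$ and $q$ identify it with
$\M^{ss}(\bw)$. By (L2), (L1) and (L5),
\begin{equation}\label{eq:stratum}
\loc(y)|_{\M^{ss}(\bw)}=e(T_q)^{-1}\cap a^*y_{\bw},
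\end{equation}
where $a$ scales the $(b,\gamma)$-th summand with weight $b$. Suppose that
$y_{\bw}\ne0$. The leading coefficient of the polynomial $a^*y_{\bw}$ is then
non-zero, and its normalized degree is at least $|y_{\bw}|=|y|$. By
\eqref{eq:euler}, a non-zero multiple of it is the leading coefficient of
\eqref{eq:stratum}. This proves (1). Every class as in (2) has the above form, so
(2) follows as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
For the first assertion it is enough to show that $\bH(\U)\to\bH(\U')$ is
bijective. It is injective by Lemma \ref{lem:support} (2) for the trivial grading,
because $s\ge2$. Let $x'$ be a small class on $\U'$ and set $k:=|x'|$. By Lemma
\ref{lem:support} (1) and the long exact sequence, $x'$ extends to a homogeneous
class $x$ on $\U$.

{\it Step 1. We may choose $x$ so that all non-zero coefficients of
$\loc(x)|_{\M^{ss}(\bu)}$ have normalized degree less than $k$.}
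Write
\[
\Delta(z):=e(T_q)\cap\loc(x)|_{\M^{ss}(\bu)}=\sum_j\Delta_jz^j,\qquad
|\Delta_j|=k+2j .
\]
Apply (L3) to the product map $\Gm^2\to\Gm$, and then apply (L4) and (L5). We find
that the effect of $a^*$ on the coefficients of $\loc(x)(w)$ is the substitution
$w\mapsto w+z$. The class $e(T_q)$ has the same property. Thus
$a^*\Delta(w)=\Delta(w+z)$, expanded in $z/w$. The coefficient of $w^0$ gives
$a^*\Delta_0=\sum_{j\ge0}\Delta_jz^j$. Replace $x$ by $x-\iota_*q^*\Delta_0$. By
\eqref{eq:stratum} we then have $\Delta_j=0$ for $j\ge0$, and the claim follows from
\eqref{eq:euler}.

{\it Step 2. This class $x$ is small.}
Assume that it is not. A coefficient $y$ which violates Definition
\ref{defn:small} has $|y|\ge k$, and it vanishes on $\U'(\bv)$ because $x'$ is
small. Put $T:=\Gm^2$. By Lemma \ref{lem:support} (2) and (L4), there is a
refinement $\bw$ such that $\loc_T(x)|_{\M^{ss}(\bw)}$ has a non-zero component
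whose homological part has normalized degree $k'\ge k$. Only finitely many stacks
$\M^{ss}(\bw)$ occur, and they are of finite type. So we can choose $\bw$ and the
component with $k'$ maximal among all refinements. Then
\begin{equation}\label{eq:bound}
|y|\le k'\quad\text{for every non-zero coefficient $y$ of every }\loc(x)|_{\U(\bv)}.
\end{equation}
Indeed, a coefficient with $|y|>k'$ would vanish on $\U'(\bv)$, and the argument
just given would contradict the maximality of $k'$.

Applying a linear form on homology to our component, we get a non-zero homogeneous
element $R\in\C[\mathfrak t]'$. Its degree $\rho$ is given by
\[
2\rho=k'+d(\bw)-k-\langle v^2\rangle .
\]
Choose a generator $\nu\in\Hom(\Gm,T)$ of each rational line in $\mathfrak t$, and
set $2\delta_\nu:=d(\bw^\nu)-d(\bw)$. Two distinct characters of $T$ agree on exactly
one rational line. Hence almost all $\delta_\nu$ vanish, and
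\begin{equation}\label{eq:delta}
\sum_\nu2\delta_\nu=\langle v^2\rangle-d(\bw).
\end{equation}
We estimate the order of $R$ along $\C\nu$ by (L4). In the notation used there,
$2j=|y_j|+d(\bw^\nu)-k-\langle v^2\rangle$. So $y_j$ contributes to the expansion of
$R$ a multiple of $z^{\rho-j}w^j$, where
\[
2(\rho-j)=k'-|y_j|-2\delta_\nu .
\]
By \eqref{eq:bound} we get $\ord_\nu R\ge-\delta_\nu$ for all $\nu$. For $\nu=(1,0)$
we have $\bw^\nu=\bu$, and $\M^{ss}(\bw)$ maps to $\M^{ss}(\bu)$. In this case Step 1
gives $2\ord_\nu R>k'-k-2\delta_\nu$. Adding these inequalities and using
\eqref{eq:delta}, we obtain $\sum_\nu\ord_\nu R>\rho$. This is impossible, since $R$
has degree $\rho$ and has no poles outside the rational lines. The first assertion
is proved.

Now let $\M^{ss}(v)\to M$ be a $\Gm$-gerbe. Choose $F$ with $\chi(F,v)\ne0$, and let
$\eta$ be the first Chern class of $\det\RHom(F,\E)$. This line bundle has non-zero
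weight, so $H_*(\M^{ss}(v))=H_*(M)\otimes\C[\eta]$ by the Leray--Hirsch theorem. Only
gradings with one term occur. For a non-zero weight, (L5) shows that $\loc$ is the
substitution $\eta\mapsto\eta+cz$ with $c\ne0$. Hence a class is small if and only
if it does not involve $\eta$. The last assertion follows from Remark
\ref{rem:generic}.
\end{proof}

\section{An action of a Kac--Moody algebra}\label{sect:action}

The correspondence $\fP_i(v)$ defines operators
\begin{align*}
\tilde e_i&:=\varpi_*\pi^!:H_*(\M(v))\to H_*(\M(v-\alpha_i)),\\
\tilde f_i&:=\pi_*\varpi^!:H_*(\M(v-\alpha_i))\to H_*(\M(v)).
\end{align*}
We have to correct them by signs. Modulo $2$, the expression
$\chi(u,v)+\chi(u,u)\chi(v,v)$ is an alternating bilinear form on $\Lambda$. So it
equals $\epsilon(u,v)+\epsilon(v,u)$ for some bilinear form
$\epsilon:\Lambda\times\Lambda\to\Z/2$, which we fix. On $H_*(\M(v))$ we set
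\begin{equation}\label{eq:operators}
e_i:=(-1)^{\epsilon(v-\alpha_i,\alpha_i)+d_i}\,\tilde e_i,\qquad
f_i:=(-1)^{\epsilon(\alpha_i,v)}\tilde f_i,\qquad
h_i:=\langle v(E_i),v\rangle\,\mathrm{id}.
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be an Enriques or a $K3$ surface, and let $\sigma\in\Stab^\dagger(X)$ have
rational central charge. Let $S$ be any $\tau$-invariant set of rigid
$\sigma$-stable objects of phase $0$. Then the operators \eqref{eq:operators}
preserve $\bigoplus_{\deg v>0}\bH(v)$ and the normalized degree. On this space
$e_i$ and $f_i$ are locally nilpotent, and
\begin{gather}
[h_i,h_j]=0,\qquad[h_i,e_j]=a_{ij}e_j,\qquad[h_i,f_j]=-a_{ij}f_j,\label{eq:r1}\\
[e_i,f_j]=\delta_{i,j}h_i,\label{eq:r2}\\
\ad(e_i)^{1-a_{ij}}(e_j)=\ad(f_i)^{1-a_{ij}}(f_j)=0,\qquad i\ne j.\label{eq:r3}
\end{gather}
Thus it is an integrable module over the Kac--Moody algebra $\mathfrak g(S)$ with
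Cartan matrix $(a_{ij})$. For every primitive $v$, the summand $\bH(v)$ is
$H_*(M(v))$.
\end{thm}

\begin{rem}
Suppose that $S$ is finite and that its members are stable of a common phase for
an arbitrary $\sigma\in\Stab^\dagger(X)$. Let $v$ be any Mukai vector outside
$\sum_i\Q\alpha_i$. Stability is an open condition on $\sigma$. So after a rotation
and a small deformation we may assume that $\sigma$ is rational, that the common
phase is $0$, and that $\deg v\ne0$. Up to a shift, the theorem therefore covers
every coset $v+\sum_i\Z\alpha_i$ of this kind.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

The last assertion is Proposition \ref{prop:res}, and \eqref{eq:r1} is immediate
from the definitions.

\begin{lem}\label{lem:preserve}
The operators $\tilde e_i$ and $\tilde f_i$ preserve the normalized degree, and they
take small classes to small classes.
\end{lem}

\begin{proof}
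By \eqref{eq:P}, the part of $\fP_i(v)^{\Gm}$ over $\M(\bv)$ is the disjoint union of
the stacks $\prod_{E\in i}\PP(R_E(\E_{\gamma(E)}))$, where $\gamma$ runs over the maps
$i\to\Z$. Such a piece is mapped by $\varpi$ to $\M(\bv')$, where $\bv'$ is obtained
from $\bv$ by subtracting $v(E)$ from $v_{\gamma(E)}$ for each $E$. Since
$\deg v(E)=0$, the gradings $\bv$ and $\bv'$ have the same number of non-zero terms.
The Gysin map of the piece raises the homological degree by
$2\sum_E(\chi(E,v_{\gamma(E)})-1)$, while
\[
d(\bv')-d(\bv)=2\sum_E\chi(E,v_{\gamma(E)})-\sum_{\gamma(E)=\gamma(E')}\chi(E,E').
\]
So the piece changes the normalized degree by
\[
-2d_i+\sum_{\gamma(E)=\gamma(E')}(\delta_{E,E'}+\delta_{\tau E,E'})\le0,
\]
with equality when $\gamma$ is constant. For the trivial grading this says that
$\tilde e_i$ preserves the normalized degree. By (L1) and (L2),
$\loc(\tilde e_ix)|_{\M(\bv')}$ is a finite sum of contributions of such pieces to
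$\loc(x)$, each with an extra factor of the form \eqref{eq:euler}. This factor does
not raise homological degrees. Hence $\tilde e_ix$ is small if $x$ is small. For
$\tilde f_i$ we use the second description in \eqref{eq:P}. The computation is the
same, with $\chi(E,v_{\gamma(E)})$ replaced by its negative.
\end{proof}

\begin{rem}
If $d_i=2$, the same count shows that a modification along $E_i$ alone lowers the
normalized degree by $1$, in either direction. So the commutator of these two
operators cannot be a non-zero scalar.
\end{rem}

We shall prove \eqref{eq:r2} on the whole of $H_*(\M(v))$. Let $\fQ$ be the stack of
homotopy cartesian squares
\begin{equation}\label{eq:square}
\begin{CD}
\D@>>>\E\\
@VVV @VVV\\
\E'@>>>\F
\end{CD}
\qquad\qquad\E\in\M(v),\quad\E'\in\M(v-\alpha_i+\alpha_j),
\end{equation}
in which the fibre of the vertical arrows is identified with $A_L$,
$L=(L_E)_{E\in i}$, and the fibre of the horizontal arrows with $A_{L'}$,
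$L'=(L'_E)_{E\in j}$. Let $p$ and $r$ be the maps given by $\E$ and $\E'$. For a fixed
$\E$, a square is the same as a pair $L,L'$ together with
\begin{equation}\label{eq:monad}
x:A_L\to\E,\qquad y:\E\to A_{L'}[1],\qquad\text{a null-homotopy $t$ of $yx$.}
\end{equation}
Indeed, $\F$ is the cone of $x$ and $\D$ is the fibre of $y$. The object $\E'$ is both
the fibre of $(y,t):\F\to A_{L'}[1]$ and the cone of $(x,t):A_L\to\D$.

Let $\fQ_-$ and $\fQ_+$ be the open substacks on which $\F\in\cC$ and $\D\in\cC$,
respectively. Then
\[
\fQ_-=\fP_i(v)\times_{\M(v-\alpha_i)}\fP_j(v-\alpha_i+\alpha_j),\qquad
\fQ_+=\fP_j(v+\alpha_j)\times_{\M(v+\alpha_j)}\fP_i(v+\alpha_j).
\]
The restrictions $p_\pm$ of $p$ are towers of projectivizations, so they have Gysin
maps. By base change,
\begin{equation}\label{eq:compose}
\tilde f_j\tilde e_i=r_*p_-^!,\qquad\tilde e_i\tilde f_j=r_*p_+^! .
\end{equation}
The complexes which are projectivized at the second stage of these towers fit in
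exact triangles
\begin{equation}\label{eq:second}
\begin{aligned}
R'_E(\F)&\to R'_E(\E)\to\RHom(A_L,E[1]),&&E\in j,\\
R_E(\D)&\to R_E(\E)\to\RHom(E,A_{L'}[1]),&&E\in i.
\end{aligned}
\end{equation}

\medskip
(I) {\it The case $i\ne j$.}
By \eqref{eq:ext}, the third terms in \eqref{eq:second} are vector bundles in degree
$0$. Therefore $\fQ_-$ and $\fQ_+$ are both equal to the zero locus of the section
$yx$ of the vector bundle $\Ext^1(A_L,A_{L'})$ on
\[
\prod_{E\in i}\PP(R_E(\E))\times_{\M(v)}\prod_{E\in j}\PP(R'_E(\E)).
\]
Moreover $p_-^!$ and $p_+^!$ are both equal to the Gysin map of this product,
followed by the localized top Chern class of $yx$. Hence
$\tilde e_i\tilde f_j=\tilde f_j\tilde e_i$. The signs in $e_if_j$ and $f_je_i$ have the
same exponent
\[
\epsilon(v-\alpha_i,\alpha_i)+d_i+\epsilon(\alpha_j,v)+\epsilon(\alpha_j,\alpha_i).
\]
Thus $[e_i,f_j]=0$.

\medskip
(II) {\it The case $i=j$.}
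We set $d:=d_i$ and $n:=\chi(E_i,v)$. Since $\chi(\alpha_i,\alpha_i)$ is even, we have
$\epsilon(u,\alpha_i)+\epsilon(\alpha_i,u)\equiv\chi(\alpha_i,u)$ for all $u$. So the
signs in $e_if_i$ and $f_ie_i$ are both $(-1)^{d(n-1)}$, and we have to prove that
\begin{equation}\label{eq:goal}
\tilde e_i\tilde f_i-\tilde f_i\tilde e_i=-(-1)^{d(n-1)}n\cdot\mathrm{id}
\quad\text{on }H_*(\M(v)).
\end{equation}

(II-1) {\it Equations for $\fQ$.}
Let $U\to\M(v)$ be a morphism from a connected affine scheme of finite type. For
$E\in i$ we choose a presentation
$R_E(\E)=[V_E\overset{\phi_E}{\to}W_E]$ by vector bundles on $U$. Then
$\rk V_E-\rk W_E=n$. For $E,E'\in i$, composition gives a map
\[
R'_{E'}(\E)\otimes R_E(\E)\to
\bigl(\Hom(E,E')[1]\oplus\Ext^2(E,E')[-1]\bigr)\otimes\cO_U .
\]
Its source is represented by a complex of projective modules in degrees $0,1,2$, so
its first component is null-homotopic. The second component occurs for
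$E'=\tau E$, and it is the perfect pairing of Serre duality. We use this pairing to
write $R'_E(\E)=[W_{\tau E}^\vee\to V_{\tau E}^\vee]$. We fix a homotopy from the
composition map to the chain map whose components are zero and the evaluation.
The data \eqref{eq:monad} then become linear maps
\begin{equation}\label{eq:linear}
\begin{gathered}
x_E:L_E\to V_E,\qquad y_E:W_{\tau E}\to L'_E,\qquad t_E:L_E\to L'_E\qquad(E\in i),\\
\phi_Ex_E=0,\qquad y_E\phi_{\tau E}=0 .
\end{gathered}
\end{equation}
On the first stages of the two towers, \eqref{eq:second} becomes
\begin{equation}\label{eq:explicit}
\begin{aligned}
R'_E(\F)&=\bigl[L_E^\vee\oplus W_{\tau E}^\vee
\xrightarrow{(0,\phi_{\tau E}^\vee)}(V_{\tau E}/L_{\tau E})^\vee\bigr],\\
R_E(\D)&=\bigl[L'_E\oplus V_E\xrightarrow{(0,\phi_E)}\ker y_{\tau E}\bigr].
\end{aligned}
\end{equation}

We claim that the object $\E'$ defined by \eqref{eq:linear} lies in $\cC$ if and only if
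\begin{equation}\label{eq:ss}
(t_E,\ x_E\otimes y_E)\ne0\quad\text{for all }E\in i .
\end{equation}
If \eqref{eq:ss} fails for $E$, then $(x_E,t_E)=0$ or $(y_E,t_E)=0$. So $E[1]$ or $E$
is a direct summand of $\E'$, and $\E'\notin\cC$. Assume \eqref{eq:ss}. If $y_E=0$,
then $L'_E\otimes E$ is a direct summand of $\D$, and the isomorphism $t_E$ cancels it
in the cone of $A_L\to\D$. Thus we may omit $E$ from both $A_L$ and $A_{L'}$ without
changing $\E'$. Dually, we may do so if $x_E=0$. After these omissions all $x_E$ and
$y_E$ are non-zero, and two applications of Lemma \ref{lem:hecke} (2) give
$\E'\in\cC$. This proves the claim.

So $\fQ_U$ is the stack of data \eqref{eq:linear} which satisfy \eqref{eq:ss}. In it,
$\fQ_-$ is the locus where all $x_E\ne0$, and $\fQ_+$ is the locus where all
$y_E\ne0$.

(II-2) {\it A common contraction of $\fQ_+$ and $\fQ_-$.}
Condition \eqref{eq:ss} is GIT semistability for the torus
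$\prod_EGL(L_E)\times GL(L'_E)$. Hence $\fQ_U$ has a good quotient
\[
Q_U\subset\prod_{E\in i}\PP(\cO_U\oplus V_E\otimes W_{\tau E}^\vee),
\]
a closed subscheme with homogeneous coordinates $[t_E:x_E\otimes y_E]$. Good moduli
spaces are unique and commute with base change \cite{Al}. So the $Q_U$ glue to a
factorization $\fQ\overset{\kappa}{\to}Q\to\M(v)$ of $p$, with $Q$ representable and
proper over $\M(v)$. The restrictions $\kappa_\pm:\fQ_\pm\to Q$ are proper. The locus
$x=y=0$ gives a section $o:\M(v)\to Q$.

\begin{lem}\label{lem:descent}
The map $r$ factors through a proper representable morphism $\bar r:Q\to\M(v)$, and
$\bar r\circ o=\mathrm{id}$.
\end{lem}

\begin{proof}
An equivariant perfect complex on a quasi-projective scheme descends to a
quasi-projective GIT quotient if, at every point with closed orbit, the stabilizer
acts trivially on the cohomology of the derived fibre \cite{Ne}. We apply this to the
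family $\E'$ on $\fQ_U\times X$. On a closed orbit we have, for each $E$, either
$x_E\otimes y_E\ne0$ or $x_E=y_E=0$. The stabilizer has one factor $\Gm$ for each $E$
of the second kind. This factor acts only on the cone of
$t_E:L_E\otimes E\to L'_E\otimes E$, which is an acyclic summand of $\E'$. So $\E'$
descends. The descended complex is $\kappa_*\E'$, which is compatible with changes of
$U$. This defines $\bar r$, and clearly $\bar r\circ o=\mathrm{id}$.

The definition \eqref{eq:square} is symmetric in $\E$ and $\E'$. Exchanging them, we
get a second quotient $Q'$ of $\fQ$, through which $p$ and $r$ factor, and which is
representable and proper over $\M(v)$ by means of $r$. Both $Q$ and $Q'$ are
representable over $\M(v)\times\M(v)$. So both are relative good moduli spaces of
$(p,r):\fQ\to\M(v)\times\M(v)$. By uniqueness they are isomorphic over
$\M(v)\times\M(v)$.
\end{proof}

By \eqref{eq:compose} and Lemma \ref{lem:descent}, the relation \eqref{eq:goal} is
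obtained by applying $\bar r_*$ to
\begin{equation}\label{eq:inQ}
\kappa_{+*}p_+^!\xi-\kappa_{-*}p_-^!\xi=-(-1)^{d(n-1)}n\cdot o_*\xi
\quad\text{in }H_*(Q),\qquad\xi\in H_*(\M(v)).
\end{equation}
By Corollary \ref{cor:affine}, it is enough to prove \eqref{eq:inQ} over an affine
scheme $U$ as in (II-1).

(II-3) {\it The universal case.}
Now let $V_E,W_E$ be vector spaces of the same ranks as before, and set
\[
B:=\bigoplus_{E\in i}\Hom(V_E,W_E),\qquad\Gamma:=\prod_{E\in i}GL(V_E)\times GL(W_E).
\]
The formulas \eqref{eq:linear}--\eqref{eq:ss} define $\Gamma$-schemes
$\fQ_\pm^B\to Q^B\to B$ and Gysin maps $p_\pm^!$. All our data over $U$ are pulled back
from these by the classifying map $U\to[B/\Gamma]$. As $[B/\Gamma]$ is smooth, the
graph of this map is a local complete intersection morphism. So a class
$\theta\in H_*^\Gamma(Q^B)$ gives an operator $H_*(U)\to H_*(Q_U)$, which sends $\xi$ to
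the refined pull-back of $\xi\times\theta$ along the graph. Refined pull-back commutes
with Gysin maps and with proper push-forward. Hence the classes
$\kappa_{\pm*}p_\pm^![B]$ and $o_*[B]$ give the three operators in \eqref{eq:inQ}. It
remains to prove that
\begin{equation}\label{eq:univ}
\kappa_{+*}p_+^![B]-\kappa_{-*}p_-^![B]=-(-1)^{d(n-1)}n\cdot o_*[B]
\quad\text{in }H^\Gamma_{2\dim B}(Q^B).
\end{equation}

For $J\subset i$, let $Q_J\subset Q^B$ be the stratum on which $x_E\otimes y_E\ne0$
exactly for $E\in J$. A point of $Q_J$ consists of a line in $V_E$, a hyperplane in
$W_{\tau E}$ and a map $t_E$ for each $E\in J$, together with $\phi\in B$ subject to the
linear conditions \eqref{eq:linear}. The first three data have
$\sum_{E\in J}(\dim V_E+\dim W_{\tau E}-1)$ parameters. If $E$ and $\tau E$ both lie in
$J$, then the conditions $\phi_Ex_E=0$ and $y_{\tau E}\phi_E=0$ have exactly one
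equation in common. So the number of independent conditions on $\phi$ is
$\sum_{E\in J}(\dim W_E+\dim V_{\tau E})-\#(J\cap\tau J)$. Since
$\dim V_E-\dim W_E=n$ for all $E$, a non-empty $Q_J$ is smooth of dimension
\[
\dim B-\#J+\#(J\cap\tau J).
\]
This is at most $\dim B$, with equality only for $J=\emptyset$ and $J=i$. In
particular \eqref{eq:univ} is an identity between cycles of top dimension.

Over the open stratum $Q_i$, both $\kappa_+$ and $\kappa_-$ are isomorphisms. There
$\fQ^B_\pm$ is smooth of the expected dimension $\dim B$, so both classes
$p_\pm^![B]$ restrict to $[Q_i]$. Hence the left side of \eqref{eq:univ} is a multiple
of $[Q_\emptyset]=o_*[B]$. We compute the multiple over a general $\phi\in B$.

Assume that $n\ge0$. Then each $\phi_E$ is surjective, with kernel $K_E$ of dimension
$n$, and the fibre of $\fQ_+^B$ is empty. By \eqref{eq:explicit}, the fibre of
$\fQ_-^B$ is $\prod_E\PP(K_E)$, and its excess bundle is
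\[
\bigoplus_{E\in i}L_E\otimes(K_{\tau E}/L_{\tau E})^\vee .
\]
For $d=1$ this is the cotangent bundle of $\PP^{n-1}$, whose top Chern class has
degree $(-1)^{n-1}n$. For $d=2$, the top Chern class of each summand is $(-1)^{n-1}$
times the class of the diagonal of $\PP^{n-1}\times\PP^{n-1}$, so the degree is $n$.
In both cases the degree is $(-1)^{d(n-1)}n$, and \eqref{eq:univ} holds.

Assume that $n<0$. Then the fibre of $\fQ_-^B$ is empty. The same computation applies
to $\fQ^B_+$, with the lines $(L'_E)^\vee$ in the spaces $(\coker\phi_{\tau E})^\vee$ of
dimension $-n$. It gives the degree $-(-1)^{d(n-1)}n$, so \eqref{eq:univ} holds again.
This completes the proof of \eqref{eq:r2}.

\medskip
(III) {\it Integrability and the Serre relations.}
Let $l$ be the smallest positive value of $\deg$ on $\Lambda$. A semistable object of
class $v$ has at most $(\deg v)/l$ stable factors, and $\chi(F,F')\le2$ for any two of
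them. By Proposition \ref{prop:res}, $\bH(v)\ne0$ therefore implies
$\langle v^2\rangle\ge-2(\deg v)^2/l^2$. Since $\deg\alpha_i=0$ and
$\langle\alpha_i^2\rangle<0$, each space
$\mathbf V(v):=\bigoplus_{k\in\Z}\bH(v+k\alpha_i)$ has only finitely many non-zero
summands. So $e_i$ and $f_i$ are locally nilpotent.

The Serre relations now follow as in \cite{N1,Y}. The triple $e_i,h_i,f_i$ acts on
$\Hom(\mathbf V(v),\mathbf V(v-\alpha_j))$, with $h_i$ diagonalizable and with $e_i,f_i$
nilpotent. For $i\ne j$, the element $e_j$ is killed by $\ad(f_i)$ and has weight
$a_{ij}$. Hence $\ad(e_i)^{1-a_{ij}}(e_j)=0$. The proof for $f_j$ is symmetric. \qed

\subsection{The case of $\mu$-stable bundles}\label{subsect:sheaves}

We return to the setting of the introduction. Put $\beta:=c_1(G)/\rk G$. For a large
rational number $t$, let $\sigma$ be the geometric stability condition with
$Z_\sigma=\langle e^{\beta+\sqrt{-1}tH},\ \rangle$ (\cite{Br}, \cite[sect.~3]{NY}). Then
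$\deg$ is a positive multiple of $\deg_G$, and $\cC$ does not depend on $t$. The stable
objects of phase $0$ are the objects $\C_P[-1]$, $P\in X$, and the $\mu$-stable bundles
with $\deg_G=0$ \cite{Hu}. If $\rk v>0$ and $t\gg0$, then $\M^{ss}(v)$ is the stack of
$G$-twisted semistable sheaves \cite{Br,To}. For an Enriques surface these two
statements follow by passing to the $K3$ cover. So we obtain the following.

\begin{cor}\label{cor:sheaves}
Let $S$ be any $\tau$-invariant set of rigid $\mu$-stable bundles with $\deg_G=0$. For
every $m>0$, the algebra $\mathfrak g(S)$ acts integrably on
$\bigoplus_{\deg_Gv=m}\bH(v)$. If $\rk v>0$ and every $G$-twisted semistable sheaf of
class $v$ is stable, then $\bH(v)$ is the homology of the moduli space $M_H^G(v)$ of
these sheaves.
\end{cor}

Let us compare this with \cite{Y}. Assume that $\deg_Gv$ is minimal, and let
$\E\in\M(v)$. One of the two cohomology sheaves of $\E$ has degree $0$. So either
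$H^{-1}(\E)=0$ or $H^0(\E)$ has finite length, and the other sheaf is $\mu$-stable by
minimality. The condition $\Hom(\C_P,\E)=0$, $P\in X$, says that $\E$ has Tor-amplitude
$[-1,0]$. Conversely, a complex with these properties lies in $\cC$. These are the
stable complexes of \cite{Y}, so $\M(v)$ is a gerbe over the space $M_H(v)$ defined
there. Under (a), (c) and (d), the spaces of coherent systems are smooth of the
expected dimension \cite{Y}. Hence $\tilde e_i$ and $\tilde f_i$ are the convolutions
with their fundamental classes, and we recover the operators of \cite{Y} up to signs.

\section{Examples}\label{sect:ex}

In this section $X$ is an Enriques surface. We first record what a single orbit
gives.

\begin{cor}
Let $E\in i$ and $n:=\chi(E,v)\ge0$. Then $e_i^k:\bH(v)\to\bH(v-k\alpha_i)$ is injective
for $0\le k\le n$, and bijective for $k=n$. If $v$ and $v-k\alpha_i$ are primitive, then
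the Betti numbers satisfy
\[
b_m(M(v))\le b_{m+2d_ik(n-k)}(M(v-k\alpha_i))\quad\text{for all }m,
\]
with equality for $k=n$.
\end{cor}

\begin{proof}
The space $\bH(v)$ is the weight space of weight $-n$ of the integrable
$\mathfrak{sl}_2$-module $\mathbf V(v)$. The shift of degree is
$\langle(v-k\alpha_i)^2\rangle-\langle v^2\rangle=2d_ik(n-k)$.
\end{proof}

\begin{ex}
Let $X$ and $H$ be arbitrary, and let $G=\cO_X$. Let $S$ be the set of all line bundles
of degree $0$. None of them satisfies (a). The set $I$ is the negative definite
lattice $H^\perp\subset\operatorname{Num}(X)$ of rank $9$, and
\[
a_{\xi\eta}=2+((\xi-\eta)^2),\qquad\xi,\eta\in H^\perp .
\]
So $\mathfrak g(S)$ is an indefinite Kac--Moody algebra of infinite rank. Let $l$ be the
smallest positive degree of a divisor, and fix $k\ge0$. A Mukai vector
$v\notin2\Lambda$ with $(c_1(v),H)=2^kl$ is primitive. Since all $\alpha_\xi$ lie in
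$2\Lambda$, the algebra $\mathfrak g(S)$ acts on
\[
\bigoplus_{v\notin2\Lambda,\ (c_1(v),H)=2^kl}H_*(M(v)).
\]
For $k>0$ the degree is not minimal.
\end{ex}

\begin{ex}
Assume that $X$ has an elliptic fibration with general fibre $f$ and with a smooth
rational bisection $C$. The class $2f-C$ is negative on the nef class $f$ and positive
on the nef class $f+C$. So there is an ample divisor $H$ with $(2f-C,H)=0$. Let
$\psi:Y\to X$ be the $K3$ cover, and write $\psi^{-1}(C)=C'\sqcup C''$. We set
\[
G=E_1:=\cO_X(f),\qquad E_2:=\psi_*\cO_Y(C').
\]
Then $\deg_G(E_2)=0$, $\tau E_2\cong E_2$, and $\psi^*E_2=\cO_Y(C')\oplus\cO_Y(C'')$. The
two summands are not isomorphic, and the covering involution exchanges them. So $E_2$
is $\mu$-stable. It is rigid because $\cO_Y(C'-C'')$ has no cohomology. Finally
\[
\chi(E_1,E_2)=\chi(\cO_Y(C'-\psi^*f))=-1 .
\]
Hence $S=\{E_1,\tau E_1,E_2\}$ has the Cartan matrix
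$\left(\begin{smallmatrix}2&-1\\-2&2\end{smallmatrix}\right)$, and we get an action of
$\mathfrak{sp}_4$.
\end{ex}

\section{Appendix}

\subsection{Acyclic charts}

We call a smooth surjective morphism of finite type \emph{$N$-acyclic} if the reduced
singular homology of its fibres vanishes in degrees at most $N$. Let $\X$ be a stack of
finite type and fix $m$. By the Leray spectral sequence for cohomology with compact
supports, pull-back along an $N$-acyclic morphism is bijective on $H_m(\X)$ as soon as
$N>2\dim\X-m$.

A \emph{$T$-chart} of an admissible stack $\X$ is a separated $T$-scheme $U$ of finite
type, with a morphism $g:[U/T]\to\X$ such that $U\to\X$ is smooth. The relative tangent
bundle $T_g$ of $U\to\X$ is $T$-equivariant, and $g$ induces a smooth morphism
$g^T:U^T\to\X^T$.

\begin{lem}\label{lem:chart}
Let $\bv$ be a $\hat T$-grading of $v$, let $\mathcal F\subset\M(\bv)$ be open of finite
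type, and let $N\ge0$. There is a $T$-chart $U$ of $\M(v)$, with a $T$-linearized ample
line bundle, such that $g^T$ is $N$-acyclic over $\mathcal F$.
\end{lem}

\begin{proof}
We parametrize resolutions. Choose an open substack $\mathcal Y_b\subset\M(v)$ of finite
type which contains the image of $\mathcal F$. The index $b$ is chosen so that the
universal object $K_b$ has Tor-amplitude in some $[a,b]$. For $j=b,b-1,\dots,a$, suppose
that we have a (higher) Artin stack $\mathcal Y_j$ of finite type and a complex $K_j$ on
$\mathcal Y_j\times X$ of Tor-amplitude $[a,j]$. Choose $m_j$ so that, at each point of
$\mathcal Y_j$, all cohomology sheaves of $K_j(m_jH)$ are globally generated and have no
higher cohomology. Let $P_j$ be the $T$-module which contains each $\gamma$ with
$v_\gamma\ne0$ exactly $p_j$ times. The complex $\mathrm R\Gamma(X,K_j(m_jH))[j]$ has
Tor-amplitude $\le0$. So the stack of morphisms
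\[
P_j\otimes\cO_X(-m_jH)[-j]\to K_j
\]
is a smooth linear stack over $\mathcal Y_j$ (see \cite{TV}), and its fibres are acyclic.
Let $\mathcal Y_{j-1}$ be the open substack where the morphism is surjective on the
$j$-th cohomology sheaf. For $j>a$, let $K_{j-1}$ be its cone. It has Tor-amplitude
$[a,j-1]$.

The last stack $U:=\mathcal Y_{a-1}$ parametrizes complexes $C^a\to\dots\to C^b$ subject to
open conditions. Here $C^j=P_j\otimes\cO_X(-m_jH)$ for $j>a$, and $C^a=K_a[a]$ is a
locally free quotient of $P_a\otimes\cO_X(-m_aH)$. So $U$ is open in a scheme which is
affine over an open subset of a Quot scheme. The torus acts through the $P_j$, and $U$ is
a $T$-chart with a linearized ample line bundle.

The fixed locus $U^T$ parametrizes the same data with a grading. Over $\mathcal F$ it is
built by the same tower, using graded morphisms. Suppose that a sheaf on $X$ has fibres
of dimension at most $c$ and is generated by a space $W$ of sections. Then the elements
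of $W^{\oplus p}$ which do not generate it form a subset of codimension at least $p-c-1$.
So each step of the graded tower is $N$-acyclic, if $p_b,p_{b-1},\dots,p_a$ are
successively chosen large enough.
\end{proof}

\begin{cor}\label{cor:affine}
Let $Q\to\M(v)$ be of finite type. A class in $H_m(Q)$ vanishes if its pull-back to $Q_U$
vanishes for every affine scheme $U$ of finite type which is smooth over $\M(v)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:chart} with $T$ trivial. By Jouanolou's trick, the resulting
quasi-projective scheme carries a torsor under a vector bundle whose total space is
affine. So every open substack of $\M(v)$ of finite type has $N$-acyclic affine charts
for all $N$. These remain $N$-acyclic after base change to $Q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}

Let $\mathcal Y\to\X$ be separated, schematic and of finite type, and let $U$ be a
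$T$-chart of $\X$. Then $U\times_\X\mathcal Y$ is a $T$-chart of $\mathcal Y$, with fixed
locus $U^T\times_{\X^T}\mathcal Y^T$. Products of charts are charts of products. So Lemma
\ref{lem:chart} shows that for every admissible $\X$, every connected open substack
$\mathcal F\subset\X^T$ of finite type and every $N$, there is a $T$-chart with $g^T$
$N$-acyclic over $\mathcal F$.

Let $U$ be a $T$-chart and let $\iota:U^T\to U$ be the inclusion. By the localization
theorem for schemes, $\iota_*:H_*(U^T)\otimes\C[\mathfrak t]\to H_*^T(U)$ becomes bijective
over $\C[\mathfrak t]'$. We set
\[
\ell_U(x):=e(T_g)\cap\iota_*^{-1}g^*x .
\]
For a smooth equivariant morphism $h$ of schemes, the self-intersection formula gives
\begin{equation}\label{eq:selfint}
\iota_*^{-1}h^*=e(T_h)^{-1}\cap(h^T)^*\iota_*^{-1}.
\end{equation}
Hence $\ell_{U'}(x)=(h^T)^*\ell_U(x)$ for every smooth morphism $h:U'\to U$ of charts.

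In a given degree, we define $\loc_T(x)|_{\mathcal F}$ by the equation
\begin{equation}\label{eq:defloc}
(g^T)^*\loc_T(x)=\ell_U(x),
\end{equation}
where $g^T$ is $N$-acyclic over $\mathcal F$ and $N\gg0$. If $U'$ is any other $T$-chart,
then $U\times_\X U'$ is a $T$-chart. Its fixed locus is $N$-acyclic over the part of
$U'^{\,T}$ which lies above $\mathcal F$. Pulling back to it, we see that
\eqref{eq:defloc} holds for $U'$ as well. So $\loc_T(x)$ is well defined, and
\eqref{eq:defloc} holds for \emph{all} $T$-charts. Identities between localized classes
may be checked on the acyclic ones.

For a smooth $h$, a chart of the source is also a chart of the target, and (L1) follows
from \eqref{eq:defloc}. For $h=\pi$ or $\varpi$, take a chart $U$ of the target as in
Lemma \ref{lem:chart}. Since $U$ has a linearized ample line bundle, the complexes in
\eqref{eq:P} have equivariant presentations $[V\to W]$ on $U$. The map $h^!$ is then a
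smooth pull-back followed by a localized top Chern class. To the former we apply
\eqref{eq:selfint}. On the fixed locus an invariant section lies in the part of weight
zero. So there the latter is the localized top Chern class of this part, multiplied by
the Euler class of the rest. This proves (L1).

Property (L2) holds because $\iota_*^{-1}$ commutes with proper push-forward. Property (L3)
holds because a $T$-chart is a $T'$-chart with the same fixed locus. For (L5), take an
acyclic chart $U\to\X$ with trivial action, and let $g$ be the composition
$U\times B\Gm\to\X\times B\Gm\overset{a}{\to}\X$. Then $T_g$ has weight zero, and
\eqref{eq:defloc} gives the claim.

It remains to prove (L4). By (L3) we may assume that $\nu,\lambda$ form a basis. Let $U$ be
a $T$-chart, and factor $\iota$ as
$U^T\overset{\iota_1}{\to}U^\nu\overset{\iota_2}{\to}U$. The map $\iota_{2*}$ becomes
bijective on $T$-equivariant homology after inverting the characters which are non-zero
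on $\nu$. Expand their inverses in $z/w$. Let $T'_g$ be the part of $T_g|_{U^\nu}$ of
non-zero $\nu$-weight. Then
\[
e(T'_g)\cap\iota_{2*}^{-1}g^*x=\sum_j(g^\nu)^*y_j\,w^j
\]
as series with coefficients in the $\lambda$-equivariant homology of $U^\nu$. Indeed, this
is \eqref{eq:defloc} for the $\nu$-charts
$(U\times(\C^{k+1}\setminus0))/\lambda(\Gm)$, $k\gg0$, whose fixed loci compute that
equivariant homology. Now $U^\nu$ is a $\lambda$-chart of $\X^{\Gm}$. Apply
$\iota_{1*}^{-1}$, multiply by the remaining factor of $e(T_g)$, and use
\eqref{eq:defloc} for each $y_j$. This gives (L4). \qed

\end{document}
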